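# Black-Body Radiation in an Accelerated Frame beyond Geometric Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the spectrum and the temperature of electromagnetic black-body radiation for a uniformly accelerated observer, with no ray approximation and with the Unruh effect included. The local spectrum is an explicit series. It obeys the Stefan–Boltzmann law exactly but is not Planckian, and it is positive at all frequencies if and only if the acceleration $a$ is at most twice the directional temperature. We then prove that the lowest temperature an atom of large gap can register at a given instant, however it is switched, is given by a conformal map. For a beam of temperature $T$ at an angle $\theta$ to the acceleration, the result is elementary. It equals the directional temperature for $a\le 2T\sin\theta$, exceeds it above this threshold, and tends to the Unruh temperature $T_U$ as $T\to0$. For an observer momentarily at rest in an isotropic bath, it behaves as $T+(2\ln2)T_U$ at small acceleration and as $T_U+T$ at large acceleration.

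## I. Introduction

An inertial observer moving through black-body radiation finds a Planck spectrum in each direction. Its temperature $\bar T$, called the directional temperature, is the temperature $T$ of the source multiplied by the Doppler factor [1, 2].

Lee and Cleaver applied this result to an accelerated observer by inserting the instantaneous velocity [3]. Ariwahjoedi, Adam, Prihadi and Zen worked in Rindler coordinates, with spatial coordinate $\xi$ and parameter $\alpha$ [4]. They obtained a Planck spectrum multiplied by an emissivity $e^{2\alpha\xi}(1-\alpha)$, and concluded that no radiation is received above a threshold acceleration. Their temperature law assumes Wien's displacement law. They left open both the explanation of the threshold and the inclusion of the Unruh effect. Both papers treat light as rays, which requires frequencies much larger than the acceleration.

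In quantum field theory, an observer of acceleration $a$ assigns the temperature $T_U=a/2\pi$ to the vacuum [5, 6]. The additional response of an accelerated scalar detector to a thermal bath was computed in [7], and a boost-invariant model of the bath was solved in [8]. Local Wigner spectra on accelerated worldlines were developed for scalar fields by Roussel and Feller [9] and by Fink and Garnier [10], who also treat a noise spectrum with an exponential cutoff. The influence of switching on a measured temperature was studied in [11, 12]. Modular theory gives other local temperatures, notably for a thermal state on a half-line [13] and for high-energy excitations in a region [14]. We have not found in this literature a measurable temperature law covering all $a$, $T$ and directions.

Our approach is to work with the quantized Maxwell field on the worldline. The first result is the exact spectrum, Eq. (13). It shows that the emissivity of [4] is a coordinate artifact and that the radiation never disappears. There is nevertheless a threshold: the spectrum is positive at every frequency exactly when $a\le2\bar T$.

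The main result concerns the temperature. We define $T_*$ as the lowest temperature that an atom of large gap can register at a given instant, and determine it for every angular distribution of the source. For a beam seen at the angle $\bar\theta$ to the acceleration, we prove

$$
T_*=\begin{cases}\bar T, & a\le 2\bar T\sin\bar\theta,\\[6pt]
\dfrac{\bar T}{2}\left[1+\dfrac{\cosh(\pi\bar T\cos\bar\theta/a)}{\sqrt{\sinh^2(\pi\bar T\cos\bar\theta/a)+\sin^2(\pi\bar T\sin\bar\theta/a)}}\right], & a>2\bar T\sin\bar\theta .\end{cases}\tag{1}
$$

This law contains both the directional temperature and the Unruh temperature, and its derivation does not assume Wien's law.

Section II derives the spectrum. Section III treats the emissivity, the threshold and the temperature. Section IV discusses the assumptions and concludes. The Appendix proves the general temperature formula. We use Heaviside–Lorentz units with $\hbar=c=k_B=1$.

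## II. Black-Body Radiation in the Accelerated Frame

### A. The Accelerated Observer

In the rest frame of the source, let the observer follow

$$
t=a^{-1}\sinh\eta,\qquad x^1=a^{-1}\cosh\eta,\qquad \eta=a\tau, \tag{2}
$$

where $\tau$ is the proper time and $\eta$ the rapidity. Negative $\eta$ describes deceleration.

In the coordinates of [4], this worldline is described by every pair $(\alpha,\xi)$ with $\alpha e^{-\alpha\xi}=a$. The emissivity found there equals $\alpha^2(1-\alpha)/a^2$. It takes either sign on one and the same worldline as the coordinate parameter $\alpha$ varies, so it cannot be an observable. We use proper quantities throughout.

### B. Aberration, Doppler Effect and Polarization

Consider a plane wave of frequency $k$ travelling along $\hat n=(\cos\theta,\sin\theta,0)$, with $0\le\theta\le\pi$. Other directions follow by rotation about the $x^1$ axis. On the worldline its phase factor is $e^{-ikw(\eta)/a}$, where

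$$
w=\sinh\eta-\cos\theta\cosh\eta,\qquad D=\frac{dw}{d\eta}=\cosh\eta-\cos\theta\sinh\eta . \tag{3}
$$

Here $D$ is the Doppler factor, and $D^2-w^2=\sin^2\theta$. The observed angle, solid angle and directional temperature are

$$
\cos\bar\theta=-\frac wD,\qquad \sin\bar\theta=\frac{\sin\theta}{D},\qquad d\bar\Omega=\frac{d\Omega}{D^2},\qquad \bar T=DT . \tag{4}
$$

In particular, $\bar T\sin\bar\theta=T\sin\theta$ is constant in time.

The Jacobian in (4) compares different rays at one instant. The factor $1-\alpha$ of [4] arises from mixing this derivative with the time derivative along a single ray. With (4), ray optics gives the unmodified Planck law for the energy per unit volume, frequency and solid angle:

$$
\rho_P(\omega)=\frac{1}{4\pi^3}\frac{\omega^3}{e^{\omega/\bar T}-1}. \tag{5}
$$

To go beyond rays we need the polarizations. Boosting the two linearly polarized waves of unit amplitude gives the electric fields in the observer's frame,

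$$
\mathbf e_1(\eta)=(0,0,D),\qquad \mathbf e_2(\eta)=(-\sin\theta,-w,0). \tag{6}
$$

The addition formulas read $w(\eta\pm v)=w\cosh v\pm D\sinh v$ and $D(\eta\pm v)=D\cosh v\pm w\sinh v$. They give

$$
w(\eta+v)-w(\eta-v)=2D(\eta)\sinh v,\qquad \sum_{j=1}^2\mathbf e_j(\eta+v)\cdot\mathbf e_j(\eta-v)=2D(\eta)^2 . \tag{7}
$$

Both identities also hold for complex arguments. The second one, in which the separation $v$ drops out, makes the electromagnetic problem solvable.

### C. The Field Correlation

We describe the source by a finite positive measure $d\Sigma(\hat n)$ on the directions of propagation. For an isotropic bath, $d\Sigma=d\Omega$. For a distant body, it is $d\Omega$ restricted to a patch. For a collimated beam, it is a point mass. The radiation is unpolarized, with occupation $n(k)=(e^{k/T}-1)^{-1}$.

The mode expansion of the field gives $\langle\mathbf E(\tau_1)\cdot\mathbf E(\tau_2)\rangle=W_0+W_T$, with thermal part

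$$
W_T=\frac1{8\pi^3}\int d\Sigma\int_0^\infty dk\,k^3n(k)\sum_j\mathbf e_j(\eta_1)\cdot\mathbf e_j(\eta_2)\,\cos\frac{k[w(\eta_1)-w(\eta_2)]}{a}. \tag{8}
$$

The vacuum part $W_0$ follows on replacing $d\Sigma$ by $d\Omega$ and $n\cos(\cdot)$ by $\frac12e^{-i(\cdot)}$.

Put $\tau_{1,2}=\tau\pm s/2$ and $\sigma=(2/a)\sinh(as/2)$. Using (7) and substituting $\nu=Dk$, we find $W_T=\int D^{-2}C(s)\,d\Sigma$, where

$$
C(s)=\frac1{4\pi^3}\int_0^\infty\frac{\nu^3\cos\nu\sigma}{e^{\nu/\bar T}-1}\,d\nu=\frac{3}{4\pi^3}\sum_{m\ne0}\frac1{(\sigma-im/\bar T)^4}. \tag{9}
$$

Both $D$ and $\bar T$ are evaluated at $\tau$. Thus $C$ is the thermal correlation per unit observed solid angle.

In the same way, $W_0=3/[\pi^2(\sigma-i0)^4]$. Summing residues gives the known vacuum spectrum [6],

$$
\rho_U(\omega)=\frac1\pi\int e^{-i\omega s}W_0\,ds=\frac{\omega(\omega^2+a^2)}{\pi^2(e^{\omega/T_U}-1)} . \tag{10}
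$$

### D. The Black-Body Spectrum

Following [9, 10], we define the local spectrum of the radiation as the Wigner transform

$$
\bar\rho(\omega)=\frac1\pi\int_{-\infty}^\infty e^{-i\omega s}\,C(s)\,ds . \tag{11}
$$

It reduces to (5) at $a=0$. Set $\mu=2\omega/a$, $q=a/2\bar T$ and $v=as/2$. Pairing the terms $\pm m$ in (9) gives

$$
C=-\frac{a^4}{64\pi^3}\sum_{m\ge1}\frac{\partial^3}{\partial c^3}\,\frac{c}{c^2+\sinh^2v}\bigg|_{c=mq}.
$$

The $m$th summand is bounded by $6(m^2q^2+\sinh^2v)^{-2}$, so we may integrate term by term. We use the standard integral [15]

$$
\int_{-\infty}^\infty\frac{c\,e^{-i\mu v}\,dv}{c^2+\sinh^2v}=\frac{\pi\,g_\mu(c)}{\sinh(\pi\mu/2)},\qquad g_\mu(c)=\frac{\sinh(\mu\arccos c)}{\sqrt{1-c^2}} . \tag{12}
$$

The function $g_\mu$ is analytic for $c>0$, and $g_\mu(\cosh r)=\sin\mu r/\sinh r$. We obtain the radiation law in the accelerated frame, valid for all $a$, $T$, $\omega$, directions and times:

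$$
\boxed{\ \bar\rho(\omega)=-\frac{a^3}{32\pi^3\sinh(\pi\omega/a)}\sum_{m=1}^\infty g'''_{2\omega/a}\!\left(\frac{ma}{2\bar T}\right).\ } \tag{13}
$$

A second form will be useful. Differentiating $g_\mu(c)=\mu\,{}_2F_1(1+i\mu,1-i\mu;\frac32;\frac{1-c}2)$ three times gives

$$
\bar\rho=\frac{a^3\mu(1+\mu^2)(4+\mu^2)(9+\mu^2)}{3360\,\pi^3\sinh(\pi\mu/2)}\sum_{m\ge1}\Phi_\mu(mq),\qquad \Phi_\mu(c)={}_2F_1\!\left(4+i\mu,4-i\mu;\tfrac92;\tfrac{1-c}2\right). \tag{14}
$$

## III. Physics in the Accelerated Frame

### A. The Emissivity Factor

The physical emissivity is $\varepsilon(\omega)=\bar\rho/\rho_P$. Fourier inversion of (11) at $s=0$ gives

$$
\int_0^\infty\bar\rho\,d\omega=C(0)=\frac{\pi\bar T^4}{60}=\int_0^\infty\rho_P\,d\omega . \tag{15}
$$

The Stefan–Boltzmann law is therefore exact, and no acceleration extinguishes the radiation.

On the other hand, $\bar\rho(0)>0$, because $\Phi_0>0$ as shown in Section III B, while $\rho_P(0)=0$. The source thus appears hyperblack ($\varepsilon>1$) at low frequencies, and by (15) it has $\varepsilon<1$ at some others. No constant emissivity describes it.

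For $a\le\bar T$ we can bound the error of ray optics. There is a numerical constant $C_0$ such that, for all $\omega\ge0$,

$$
\left|\bar\rho+\frac{\rho_U}{4\pi}-\rho_P-\frac{a^2}{24}\frac{\partial^3(\omega\rho_P)}{\partial\omega^3}\right|\le C_0\frac{a^4}{\bar T}. \tag{16}
$$

To prove this, set $\bar T=1$, and let $K(\sigma)$ be the series (9) with the term $m=0$ restored. Then

$$
\bar\rho+\frac{\rho_U}{4\pi}=\frac1\pi\int e^{-i\omega s}K(\sigma)\,ds ,
$$

where the contour is the real axis, indented below the origin by a semicircle of radius $1/2$. On this contour $|e^{-i\omega s}|\le1$.

On the semicircle, $K(\sigma)$ is smooth in $a^2\in[0,1]$. On the real parts we have $|\sigma|\ge|s|$ and $|\partial^j\sigma/\partial(a^2)^j|\le s^{2j}|\sigma|$. There $K$ and its derivatives are $O(e^{-2\pi|\sigma|})$, since $K$ is proportional to the second derivative of $\sinh^{-2}\pi\sigma$. Taylor's theorem in $a^2$ now gives

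$$
K(\sigma)=K(s)+\frac{a^2s^3}{24}K'(s)+O(a^4)
$$

in the $L^1$ norm of the contour. Integration yields (16). At fixed frequency, therefore, $\varepsilon-1$ is of second order in $a$.

### B. The Acceleration Threshold

A Wigner spectrum can be read as a distribution of ray intensities only if it is nonnegative. We now find exactly when this holds.

Let $h(c)=[2/(1+c)]^{7/2}$. Euler's transformation gives

$$
\Phi_0(c)=h(c)\,{}_2F_1\!\left(\tfrac12,\tfrac12;\tfrac92;\tfrac{1-c}2\right).
$$

By Euler's integral, the last factor is at least $1$ for $c\le1$ and lies in $(0,1)$ for $c>1$. For $0<c\le1$, every term of the series for $\Phi_\mu$ is nondecreasing in $\mu^2$, so $\Phi_\mu\ge\Phi_0$. For $c=\cosh r>1$, Mehler's integral [16]

$$
\Phi_\mu(\cosh r)=\frac{35}{2\sinh^7r}\int_0^r(\cosh r-\cosh v)^3\cos\mu v\,dv
$$

gives $|\Phi_\mu|\le\Phi_0$. Hence

$$
\Phi_\mu(c)\ge h(c)\quad(0<c\le1),\qquad |\Phi_\mu(c)|\le h(c)\quad(c>1). \tag{17}
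$$

Suppose first that $q\le1$. Put $N=1/q$ and $M=\lfloor N\rfloor\ge1$. By (17), the sum in (14) is positive provided that

$$
\sum_{m=1}^M(N+m)^{-7/2}>\sum_{m>M}(N+m)^{-7/2}.
$$

At fixed $M$, the ratio of any term on the right to any term on the left increases with $N$. It is therefore enough to take $N=M+1$. By convexity, the left side is then at least $M[3(M+1)/2]^{-7/2}$, and the right side is at most $\int_{2M+3/2}^\infty x^{-7/2}dx$. The ratio of these two bounds is

$$
\frac53\,\frac{M}{M+1}\left(\frac{4M+3}{3M+3}\right)^{5/2}\ge\frac56\left(\frac76\right)^{5/2}>1 .
$$

Suppose next that $q>1$, and write $mq=\cosh r_m$, so that $0<r_1<r_2<\cdots$. Direct differentiation gives $-g_\mu'''(\cosh r)=[\mu^3\cos\mu r+O(\mu^2)]/\sinh^4r$ for large $\mu$, uniformly in $r\ge r_1$. Therefore

$$
\bar\rho=\frac{\omega^3}{4\pi^3\sinh(\pi\omega/a)}\left[\sum_{m\ge1}\frac{\cos\mu r_m}{\sinh^4r_m}+O(\mu^{-1})\right]. \tag{18}
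$$

The series is a bounded function of $\mu$ with zero mean and positive mean square. Its upper limit as $\mu\to\infty$ is thus positive, and its lower limit is negative. We have proved

$$
\boxed{\ \bar\rho(\omega)>0\ \text{ for all }\omega\quad\Longleftrightarrow\quad a\le2\bar T .\ } \tag{19}
$$

Above the threshold the spectrum changes sign infinitely often. Adding $\rho_U$ does not alter this, since it decays faster than the envelope of (18). Along a given ray, the infimum of $\bar T$ over time is $T\sin\theta$. The spectrum of that ray is therefore positive at all times exactly when $a\le2T\sin\theta$.

### C. The Temperature

Since (13) is not Planckian, we define the temperature through a thermometer. Take a pointlike atom with isotropic electric dipole coupling, switching function $\chi(\tau)$ and adjustable gap $\Delta(\tau)$. Put $f=\chi\exp(i\int\Delta\,d\tau)$. To lowest order in the coupling, and up to constant factors, the probabilities of excitation and decay are $P[f]$ and $P[f^*]$, where

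$$
P[f]=\iint f^*(\tau_1)f(\tau_2)\,\langle\mathbf E(\tau_1)\cdot\mathbf E(\tau_2)\rangle\,d\tau_1d\tau_2 . \tag{20}
$$

To resolve both an instant and a frequency, the gap must be large. A *probe at* $\tau_0$ is a family of smooth functions $f_\omega$, supported in a bounded interval independent of $\omega$, such that as $\omega\to\infty$

$$
\|f_\omega\|=1,\qquad\|(\tau-\tau_0)f_\omega\|\to0,\qquad\|\omega^{-1}f_\omega'-if_\omega\|\to0, \tag{21}
$$

and $\|f_\omega''\|$ grows at most as a power of $\omega$. All norms are $L^2$ norms. These conditions say that the measurement is concentrated at time $\tau_0$ and frequency $\omega$.

Detailed balance assigns to the probe the inverse temperature

$$
\beta[f]=\limsup_{\omega\to\infty}\frac1\omega\ln\frac{P[f_\omega^*]}{P[f_\omega]} .
$$

Rough switching excites the atom by itself and produces a spuriously high temperature. We remove this effect by taking the coldest possible reading,

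$$
\frac1{T_*(\tau_0)}=\sup_{\text{probes at }\tau_0}\beta[f]. \tag{22}
$$

To evaluate (22), continue the rapidity to $z=\eta+iy$. Then $\operatorname{Im}w(z)=D(\eta)\sin y$. The squared modulus of a mode grows as $e^{2kD\sin y/a}$, and the Planck factor overcomes this growth when $2\bar T\sin y<a$. For an isotropic bath, this is the analyticity described by the relativistic KMS condition [17].

Let $\Theta(\eta)$ be the maximum of $\bar T$ over the support of $\Sigma$. It is strictly convex, because each $D$ is. Define $G$ as the connected component, containing the real axis, of the set

$$
\{\eta+iy:\ |y|<\pi,\quad 2\Theta(\eta)\,|\sin y|<a\}. \tag{23}
$$

The points excluded from the strip form vertical segments centred at $y=\pm\pi/2$, and they occur wherever $2\Theta\ge a$. By convexity, they are all connected to infinity through excluded points. Hence $G$ is simply connected.

Since $G$ is also symmetric about the real axis, there is a conformal map $\zeta$ of $G$ onto the strip $|\operatorname{Im}\zeta|<\pi$ that is real and increasing on that axis. It is unique up to a real additive constant. In the Appendix we prove that, for every source and every instant,

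$$
\boxed{\ T_*(\tau)=T_U\,\zeta'(a\tau).\ } \tag{24}
$$

In the vacuum, $G$ is the whole strip and $T_*=T_U$. By the Schwarz lemma, shrinking $G$ raises $T_*$. In particular, $T_*>T_U$ whenever a source is present.

### D. The Temperature of a Beam

For a single direction, $\Theta=\bar T$. Define

$$
Y(z)=\frac{\pi T}{a}\,w(z),\qquad \psi=\frac{\pi T\sin\theta}{a}.
$$

The second condition in (23) becomes $|\operatorname{Im}Y|<\pi/2$. On the real axis, $Y=-\pi\bar T\cos\bar\theta/a$ and $Y'=\pi\bar T/a$. If $\sin\theta>0$, then $Y=\psi\sinh(z-\eta_\theta)$, where $\tanh\eta_\theta=\cos\theta$. There are three cases.

**Below the threshold, $\psi\ge\pi/2$.** The lines $y=\pm\pi/2$ are excluded. Between them, $Y$ is a conformal map onto the plane slit along $\pm i[\psi,\infty)$. Hence $\zeta=2Y$, and (24) gives $T_*=\bar T$.

**Above the threshold, $0<\psi<\pi/2$.** Let $G_+$ be the upper half of $G$. The function $Y$ maps the strip $0<y<\pi$ two-to-one onto the upper half-plane, with the single branch value $i\psi$. Thus $e^{2Y}$ makes $G_+$ a two-sheeted cover of the upper half-plane, branched only over $e^{2i\psi}$.

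Put $\lambda=\sin\psi$ and consider

$$
R(v)=\frac{v(1+\lambda v)}{v+\lambda}=\lambda v+\cos^2\psi-\frac{\lambda\cos^2\psi}{v+\lambda}.
$$

This function maps the upper half-plane two-to-one onto itself. Its only critical point there is $v=-\lambda+i\cos\psi$, and the critical value is again $e^{2i\psi}$.

Both covers are therefore the Riemann surface of the same square root. Of the two isomorphisms between them, choose the one that sends the real $z$ axis to $v>0$. Then $\zeta=\ln v$, extended by reflection, is the required map.

The relation $e^{2Y}=R(e^\zeta)$ is equivalent to $\sinh Y=\lambda\sinh(\zeta-Y)$. On the real axis, therefore,

$$
\zeta=Y+\operatorname{arsinh}\frac{\sinh Y}{\sin\psi}. \tag{25}
$$

Differentiating (25) and using (24) gives the second line of (1).

**On the axis, $\psi=0$.** For $\theta=\pi$ we have $Y=\pi Te^z/a$, and $e^{2Y}$ maps $G$ conformally onto $\mathbb C\setminus(-\infty,1]$. Hence $\zeta=\ln(e^{2Y}-1)$. The case $\theta=0$ follows by $\eta\to-\eta$. In both cases

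$$
T_*=\frac{\bar T}{1-e^{-\bar T/T_U}}, \tag{26}
$$

which agrees with (1). The on-axis function $\zeta$ is known: it linearizes the Borchers–Yngvason modular flow of a thermal half-line [13]. What is new in this special case is that the corresponding temperature is a sharp bound for an atom in four dimensions.

This completes the derivation of (1). For $a\le2T\sin\theta$, the Unruh effect adds nothing to the directional temperature. For $a>2T\sin\theta$, we have $T_*>\bar T$ at every instant. The thermometer thus detects the same threshold as Section III B, although its definition makes no use of the Wigner transform. For a cold source, (1) gives $T_*=T_U+\bar T/2+O(\bar T^2/T_U)$.

### E. The Temperature of an Isotropic Bath

For an isotropic bath, $\Theta=Te^{|\eta|}$. Suppose first that $a\le2T$, and put

$$
\delta=\frac1{2\pi}\arcsin\frac a{2T}.
$$

Under $e^z$, the part of $G_+$ with $\eta>0$ becomes a circular-arc triangle. Its vertices are $1$, $e^{2\pi i\delta}$ and $\infty$, with angles $\pi/2$, $\pi/2-2\pi\delta$ and $0$. Normalize $\zeta(0)=0$. By symmetry, $X=-\sinh^2(\zeta/2)$ maps the same region onto a half-plane and sends the vertices to $0$, $1$ and $\infty$.

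Schwarz's theorem [18] states that the map from a half-plane onto such a triangle is a ratio of two solutions of the hypergeometric equation whose exponent differences are the angles divided by $\pi$. Here the parameters are $(\delta,\delta;\frac12)$. The Möbius transform $\tanh(z/2)$ of $e^z$ is also such a ratio. It is odd in $\zeta$ and vanishes at the origin, so

$$
\tanh\frac\eta2=\kappa\,\sinh\frac\zeta2\;\frac{{}_2F_1(\delta+\frac12,\delta+\frac12;\frac32;X)}{{}_2F_1(\delta,\delta;\frac12;X)} . \tag{27}
$$

The constant $\kappa$ is fixed by requiring the right side to tend to $1$ as $\zeta\to\infty$. For this we use

$$
{}_2F_1(b,b;c;X)\sim\frac{\Gamma(c)}{\Gamma(b)\Gamma(c-b)}\,|X|^{-b}\ln|X|\qquad(X\to-\infty).
$$

Equations (24) and (27) then determine $T_*$ at all times. At the instant when the observer is at rest in the bath, $\zeta'=1/\kappa$, and

$$
T_*(0)=T_U\,\frac{\Gamma(\delta)\,\Gamma(\frac12-\delta)}{2\,\Gamma(1-\delta)\,\Gamma(\frac12+\delta)}=T+(2\ln2)\,T_U+O(T_U^2/T). \tag{28}
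$$

For large acceleration, $a>4T$, we compare the bath with transverse beams. By (1), a beam with $\theta=\pi/2$ and temperature $T'<a/2$ has at $\eta=0$ the reading

$$
B(T')=\frac{T'}2\left[1+\frac1{\sin(\pi T'/a)}\right].
$$

Since $Te^{|\eta|}\le2T\cosh\eta$, the domain of the bath contains that of the beam with $T'=2T$.

Now take $T'=2T/(1+4T^2/a^2)$. This beam excludes points only where $e^{|\eta|}\ge a/2T$, and there $T'\cosh\eta\le Te^{|\eta|}$. Its domain therefore contains that of the bath. It follows that

$$
B\!\left(\frac{2T}{1+4T^2/a^2}\right)\le T_*(0)\le B(2T),\qquad\text{so}\qquad T_*(0)=T_U+T+\frac{T^2}{6T_U}+O(T^3/T_U^2). \tag{29}
$$

In both limits the smaller of the two temperatures enters linearly.

## IV. Discussion and Conclusion

### A. Discussion

The results rest on the following assumptions.

1. The field is the free Maxwell field, and the source is a bath or a body so distant that its radiation is homogeneous.
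2. The spectrum is the Wigner transform (11).
3. The thermometer is pointlike and is treated to lowest order in its coupling. The large-gap limit is taken afterwards.

The first assumption leaves out a nearby source, whose apparent size changes with distance. The second enters only the spectral results. Negative values of $\bar\rho$ express interference between different proper times, and the probabilities (20) remain nonnegative.

Because of the third assumption, $T_*$ is a colour temperature. It depends on the directions that the source occupies but not on its brightness. Our proof does not estimate how large the gap must be for a faint source.

The bound $\beta[f]\le1/T_*$ holds for every probe, including atoms of fixed gap. The probes that approach it have a gap proportional to $T_*(\tau)$, and their exponentially small tails extend over longer intervals as the bound is approached. We do not claim that a fixed gap attains it.

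In ordinary units the threshold is $a=2ck_BT\sin\theta/\hbar$. For a transverse beam this is about $8\times10^{19}\ \mathrm{m\,s^{-2}}$ per kelvin.

### B. Conclusion

The radiation law in a uniformly accelerated frame is (13). It carries exactly the Stefan–Boltzmann energy, differs from Planck's law at second order in the acceleration, and loses positivity when $a>2\bar T$.

The lowest measurable temperature is given by (24) for any angular distribution of the source, and by (1) for a beam. In proper units, the directional temperature assumed in [4] is exact for a beam up to $a=2T\sin\theta$. Beyond this threshold the observer still receives the radiation, and the Unruh effect raises the measured temperature.

## Appendix: Proof of the Temperature Formula

### 1. The Transition Probability

Set $a=1$, so that $\tau=\eta$. Let $\eta_0$ be the instant of measurement, and choose $\zeta(\eta_0)=0$. We must show that $\sup\beta[f]=2\pi/\zeta'(\eta_0)$. We often omit the index on $f_\omega$.

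Define

$$
\hat f(p)=\int f e^{-ip\eta}\,d\eta,\qquad \mathbf A_j(k)=\int f\,\mathbf e_j\,e^{-ikw}\,d\eta .
$$

By (8) and (10),

$$
P[f]=\frac12\int_{-\infty}^\infty\rho_U(p)|\hat f(p)|^2dp+\frac1{16\pi^3}\int d\Sigma\int_0^\infty k^3n(k)\sum_{j,\pm}|\mathbf A_j(\pm k)|^2dk . \tag{A1}
$$

Both terms are nonnegative.

For a probe, $\mathbf A_j$ is bounded, and $\rho_U(p)=O(1+|p|^3)$. Hence $P[f^*]$ grows at most as a power of $\omega$. By (21), the Fourier transform of $f^*$ is concentrated where $p/\omega$ is near $-1$. There $\rho_U$ is of order $\omega^3$, so $P[f^*]\ge1$ for large $\omega$. Consequently

$$
\beta[f]=\limsup_{\omega\to\infty}\left(-\omega^{-1}\ln P[f_\omega]\right). \tag{A2}
$$

### 2. Probes That Approach the Bound

Fix a small $\epsilon>0$, and put $L=\sqrt{\pi/\epsilon}$ and $\Lambda=\omega/\zeta'(\eta_0)$. Let $\chi_0\ge0$ be smooth, compactly supported, and equal to $1$ near the interval $|\zeta(\eta)|\le L$. Define

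$$
f_\omega=N_\omega\,\chi_0\,\exp\left[\Lambda(i\zeta-\epsilon\zeta^2)\right],
$$

where $N_\omega=O(\omega^{1/4})$ normalizes $f_\omega$. The density $|f_\omega|^2$ concentrates at $\eta_0$, and differentiation shows that this family is a probe.

In $\hat f$ and $\mathbf A_j$, replace the interval $|\zeta|\le L$ by the preimage of the other three sides of the rectangle

$$
|\operatorname{Re}\zeta|\le L,\qquad 0\le\operatorname{Im}\zeta\le\pi-\epsilon .
$$

Together with the rest of the support of $\chi_0$, this gives a compact contour $\mathcal C\subset G$. On it,

$$
\operatorname{Re}(i\zeta-\epsilon\zeta^2)=-\operatorname{Im}\zeta-\epsilon(\operatorname{Re}\zeta)^2+\epsilon(\operatorname{Im}\zeta)^2\le-\pi+11\epsilon .
$$

Thus $f$ and its first four derivatives are $O(E)$ on $\mathcal C$, where $E=\omega^5e^{-\Lambda(\pi-11\epsilon)}$.

By compactness, there is $d>0$ such that $0\le\operatorname{Im}w\le1/2T-d$ on $\mathcal C$ for every direction in the source. Hence $|\mathbf A_j(\pm k)|=O(Ee^{k/2T-kd})$, and the thermal term of (A1) is $O(E^2)$.

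For the vacuum term, integrate by parts four times before deforming the contour. This gives

$$
|\hat f(p)|=O(E)\,(1+p^2)^{-2}\max(1,e^{\pi p}),
$$

so that term is also $O(E^2)$. By (A2), $\beta[f]\ge(2\pi-22\epsilon)/\zeta'(\eta_0)$. Letting $\epsilon\to0$ proves $\sup\beta\ge2\pi/\zeta'(\eta_0)$.

### 3. An Analytic Function Controlled by the Probability

Now let $f$ be any probe. On the strip $0<y<2\pi$, define

$$
F(z)=\int\frac{f(\eta')\,d\eta'}{\sinh^2\frac12(\eta'-z)}=-4\int\frac{p\,\hat f(p)\,e^{ipz}}{1-e^{-2\pi p}}\,dp . \tag{A3}
$$

The second form follows by residues. It shows that $F$ is continuous on the closed strip and bounded there by $4\int(1+|p|)|\hat f|\,dp$, which is at most a power of $\omega$. It also gives

$$
F(\eta)-F(\eta+2\pi i)=8\pi i\,f'(\eta). \tag{A4}
$$

Let $U$ be the open set

$$
U=\{\pi<y<2\pi\}\cup\{0<y<\pi:\ 2\Theta(\eta)\sin y>1\}.
$$

We claim that for each $z\in U$ there is a constant $C_z$, independent of $f$, with

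$$
|F(z)|^2\le C_z\,P[f]. \tag{A5}
$$

For $\pi<y<2\pi$, apply the Cauchy–Schwarz inequality to the second form of (A3), with weight $\rho_U$. The remaining integral,

$$
\int\frac{p^2e^{-2py}}{(1-e^{-2\pi p})^2\,\rho_U(p)}\,dp ,
$$

converges at both ends. So the vacuum term of (A1) gives (A5).

For $0<y<\pi$, we have $\operatorname{Im}w(z)>0$. The identities (7) then give, for every direction $\hat n$,

$$
\frac1{\sinh^2\frac12(\eta'-z)}=-2\int_0^\infty k\sum_j\mathbf e_j(z)\cdot\mathbf e_j(\eta')\,e^{ik[w(z)-w(\eta')]}\,dk .
$$

Insert this in (A3). The Cauchy–Schwarz inequality yields

$$
|F(z)|^2\le4\sum_j|\mathbf e_j(z)|^2\int_0^\infty\frac{e^{k/T}-1}{k}\,e^{-2k\operatorname{Im}w(z)}\,dk\ \int_0^\infty k^3n(k)\sum_j|\mathbf A_j(k)|^2dk .
$$

If $z\in U$, some direction in the support of $\Sigma$ has $2T\operatorname{Im}w(z)>1$. The first integral is uniformly bounded on a neighbourhood of this direction, and that neighbourhood has positive measure. The left side does not depend on $\hat n$. Averaging over the neighbourhood proves (A5).

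### 4. No Probe Exceeds the Bound

We use three standard facts about subharmonic functions.

- **(i)** For a sequence that is uniformly bounded above, the upper semicontinuous regularization of its upper limit is subharmonic, or identically $-\infty$ [19, Sec. 3.4].
- **(ii)** The value of a subharmonic function at a point equals its upper limit along any segment ending at that point [19, Sec. 3.8].
- **(iii)** If a sequence as in (i) has upper limit at most $0$ on an open set, then it is at most $o(1)$ uniformly on compact subsets. This is Hartogs' lemma [20].

Suppose that $\beta[f]>b>2\pi/\zeta'(\eta_0)$. By (A2), $P[f_\omega]\le e^{-b\omega}$ along a sequence $\omega\to\infty$. Along this sequence put $u_\omega=\omega^{-1}\ln|F_\omega|$, and let $u$ be the regularized upper limit. Then $u\le0$ on the strip, and $u\le-b/2$ on $U$ by (A5).

Every boundary point of $G_+$ off the real axis is the end of a segment in $U$. If $y=\pi$, take a vertical segment. Otherwise $2\Theta(\eta)\sin y=1$, and the strictly convex function $\Theta$ increases in at least one horizontal direction. By (ii), $u\le-b/2$ at all these points.

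It follows that $u+b\operatorname{Im}\zeta/2\pi$ is subharmonic and bounded above in $G_+$, with upper limit at most $0$ at every finite boundary point. The Phragmén–Lindelöf principle gives

$$
u\le-\frac b{2\pi}\operatorname{Im}\zeta\qquad\text{in }G_+ .
$$

Since $b\zeta'(\eta_0)>2\pi$, there is $r\in(0,\frac12]$ such that $u\le-(1+2r)y$ for $|\eta-\eta_0|<2r$ and $0<y<2r$. Apply (iii) to $u_\omega+(1+2r)y$, and use the polynomial bound on $F$ near $y=0$. We obtain

$$
|F_\omega(z)|\le e^{-(1+2r)\omega y+o(\omega)} \tag{A6}
$$

uniformly on the closed rectangle $|\eta-\eta_0|\le r$, $0\le y\le r$.

It remains to show that (A6) contradicts (21). Consider the Fourier–Bros–Iagolnitzer transform

$$
\mathcal Tg(x,p)=\int g(\eta)\,e^{-i\omega p\eta-\omega(\eta-x)^2/2}\,d\eta
$$

on the box $|x-\eta_0|\le r/2$, $|p-1|\le r$. At a complex point $\eta+iy$, its kernel has modulus $\exp\omega[py+y^2/2-(\eta-x)^2/2]$. Express $\mathcal Tf'$ through the two terms of (A4).

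In the first term, deform the contour over the sides and top of the rectangle. By (A6), the integrand is at most $e^{-\omega r^2/2+o(\omega)}$ on the top. On the sides and on the remaining real half-lines, the Gaussian makes the contribution at most $e^{-\omega r^2/8+o(\omega)}$.

In the second term, move the whole contour to $y=-\frac12$. Since $p\ge\frac12$, the contribution is at most $e^{-\omega/8+o(\omega)}$. Thus $\mathcal Tf'$ is exponentially small, uniformly on the box.

On the other hand, Plancherel's theorem gives

$$
\iint|\mathcal Tg|^2\,dx\,dp=2\pi^{3/2}\omega^{-3/2}\|g\|^2 .
$$

After normalization, the two marginals of $|\mathcal Tf|^2$ are $|f(x)|^2$ and $|\hat f(\omega p)|^2$, each convolved with a Gaussian of variance $1/2\omega$. By (21), the fraction of $|\mathcal Tf|^2$ lying in the box tends to $1$. Since $\|f'/\omega-if\|\to0$, the integral of $|\mathcal Tf'|^2$ over the box is asymptotic to $2\pi^{3/2}\omega^{1/2}$.

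This is a contradiction. Hence $\beta[f]\le2\pi/\zeta'(\eta_0)$ for every probe, and (24) is proved.
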